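\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemI}{Lemma 1}
\newtheorem*{lemII}{Lemma 2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\SGRM}{\mathrm{SGRM}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{An elementary proof of the Haagerup--Thorbj{\o}rnsen theorem:\\
one vector is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2002, Haagerup and Thorbj{\o}rnsen showed that Voiculescu's random
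matrix model recovers the norms of a semicircular system as well as its
moments: for independent $n\times n$ GUE matrices
$X_1^{(n)},\dots,X_r^{(n)}$, almost surely
\[
\lim_{n\to\infty}\big\|p(X_1^{(n)},\dots,X_r^{(n)})\big\|
=\|p(x_1,\dots,x_r)\|
\]
for all noncommutative polynomials $p$. We give a short proof, based on
unitary invariance and the Laplace transform of the
$\chi^2$-distribution. After a change of basis, polynomials of bounded
degree in the matrices act on one fixed vector as they would for a small
perturbation of the semicircular system. The perturbation is small except
with exponentially small probability, at a rate that does not depend on
the degree. A larger norm would be visible from the fixed vector more
often than this rate allows.
\end{abstract}

\section{Introduction}

We work on a probability space $(\Omega,\mathcal F,P)$ and keep the
notation of \cite{HT}. Thus a self-adjoint random $n\times n$ matrix $X$
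belongs to $\SGRM(n,\sigma^2)$ when its $n^2$ real coordinates
\[
X_{jj},\qquad \sqrt2\,\mathrm{Re}\,X_{aj},\qquad
\sqrt2\,\mathrm{Im}\,X_{aj}\qquad(a>j)
\]
are independent and $N(0,\sigma^2)$-distributed. This is the Gaussian
unitary ensemble (GUE). Its large $n$ limit is described by three notions
from free probability (cf.\ \cite{VDN}):
\begin{itemize}
\item[a)] A unital $C^*$-algebra $\CB$ with a distinguished state $\tau$
is called a $C^*$-probability space.
\item[b)] Self-adjoint elements $x_i\in\CB$ are called free if $\tau$
vanishes on each product $f_1(x_{i_1})\cdots f_k(x_{i_k})$ of polynomials
in which neighbouring indices differ and every factor lies in $\ker\tau$.
\item[c)] They form a semicircular system if, in addition, each $x_i$ has
the distribution $\frac1{2\pi}\sqrt{4-y^2}\,\mathrm dy$ on $[-2,2]$.
\end{itemize}

Voiculescu \cite{V2} discovered that the mixed moments of independent
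matrices from $\SGRM(n,\frac1n)$ converge to those of a semicircular
system. Our purpose is to give an elementary proof of the corresponding
statement for norms, which is the main theorem of \cite{HT} (Theorems A
and 7.1 there).

\begin{thmA}[Haagerup--Thorbj{\o}rnsen]
Let $r\in\N\cup\{\infty\}$. Suppose that, for every $n\in\N$, the family
$X^{(n)}=(X_i^{(n)})_{i=1}^r$ consists of independent matrices from
$\SGRM(n,\frac1n)$, and that $x=(x_i)_{i=1}^r$ is a semicircular system
in $(\CB,\tau)$, where $\tau$ is faithful. Then, for all $\omega$ outside
a single null set,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\big\|p(X^{(n)}(\omega))\big\|=\|p(x)\|
\end{equation}
holds for every polynomial $p$ in $r$ noncommuting variables.
\end{thmA}

Nothing is assumed about the joint distribution of matrices of different
sizes. The applications in \cite[\S\S8--9]{HT}, among them the fact that
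$\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group, are deduced there from
Theorem~A. We obtain Theorem~A in Section~\ref{sec:main} by applying the
Borel--Cantelli lemma to the following estimate.

\begin{thmB}
In the setting of Theorem~A, for each polynomial $p$ and each
$\varepsilon>0$ there are constants $C,c>0$ such that
\[
P\Big(\big|\,\|p(X^{(n)})\|-\|p(x)\|\,\big|>\varepsilon\Big)
\le C\e^{-cn},\qquad(n\in\N).
\]
\end{thmB}

Several proofs of Theorem~A are known; see the survey \cite{H}. The one
in \cite{HT} linearizes $p$ and then estimates a matrix-valued Stieltjes
transform to order $n^{-2}$. Collins, Guionnet and Parraud \cite{CGP},
and Bandeira, Boedihardjo and van Handel \cite{BBH}, interpolate between
the random and the free model. The polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{CGTH}, applied to the GUE in
\cite{CGH}, combines the expansion of moments in powers of $1/n$ with
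inequalities from approximation theory. More recently, sharp norm bounds
for linear expressions in Gaussian matrices have been derived from the
symmetric Fock space \cite{BKNPW} and, under a positivity assumption,
from the Sudakov--Fernique inequality \cite{CY}.

The proof below needs no linearization, resolvent, interpolation or
moment expansion. It estimates no expected trace, and it uses neither
Voiculescu's limit theorem nor any prior bound on the norm of a GUE
matrix. Apart from the Borel--Cantelli lemma, it rests on three textbook
facts.
\begin{itemize}
\item[(F1)] Let $U$ be a fixed unitary matrix. If
$X\in\SGRM(n,\sigma^2)$, then $UXU^*$ is distributed as $X$. If $g$ is a
complex Gaussian vector (the real and imaginary parts of its coordinates
are i.i.d.\ centred Gaussians), then $Ug$ is distributed as $g$. Indeed,
the densities depend only on $\Tr(X^2)$ and $\|g\|$.
\item[(F2)] If $Z$ is $\chi^2_\nu$-distributed, i.e., a sum of squares of
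$\nu$ independent $N(0,1)$ variables, then
$\E\{\e^{\lambda Z/2}\}=(1-\lambda)^{-\nu/2}$ for all $\lambda<1$.
\item[(F3)] Let $r\in\N$, let $\CH$ be the Hilbert space with an
orthonormal basis indexed by the words in the letters $1,\dots,r$, and
let $e_0$ correspond to the empty word. Let $L_i$ be the isometry which
prefixes the letter $i$. Then the operators $s_i=L_i+L_i^*$ form a
semicircular system for the state $\langle\,\cdot\,e_0,e_0\rangle$
(cf.\ \cite{V1}, \cite[\S2.6]{VDN}).
\end{itemize}

We now outline the argument, for finite $r$. The first basis vector of
$\C^n$ is also denoted by $e_0$. In Section~\ref{sec:amp} we show that
the norm of a unitarily invariant matrix can be tested on this vector
alone, at the price of an exponential factor whose rate is as small as we
please.

\begin{lemI}
Let $T$ be a self-adjoint random $n\times n$ matrix whose distribution is
invariant under unitary conjugation. Then for $\alpha>0$, $0<\theta<1$
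and $k\in\N$,
\[
P\big(\|T\|>\alpha\big)\le
(1-\theta)^{-n}\,P\big(\|T^ke_0\|>\sqrt\theta\,\alpha^k\big).
\]
\end{lemI}

The computation behind Lemma~1 is familiar from the power method with a
random starting vector (cf.\ \cite{Di}). In Sections~\ref{sec:red}
and~\ref{sec:est} we describe the action of $X^{(n)}$ on $e_0$. We use a
change of basis which, for $r=1$, is the tridiagonalization of Trotter
\cite{Tr} and of Dumitriu and Edelman \cite{DE}. For $r$-tuples of
operators, put $\|t-s\|=\max_i\|t_i-s_i\|$.

\begin{lemII}
Let $d\in\N$. For each sufficiently large $n$ there is a random $r$-tuple
$t$ of bounded self-adjoint operators on $\CH$, such that
$\|q(X^{(n)})e_0\|$ is distributed as $\|q(t)e_0\|$ for every polynomial
$q$ of degree at most $d$, and
\[
P\big(\|t-s\|>3\delta\big)\le C(r,d)\,\e^{-n\delta^2/4},
\qquad(0<\delta\le1).
\]
\end{lemII}

The essential point is that $d$ does not appear in the exponent. Since
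$\|p(t)^ke_0\|\le\|p(t)\|^k$, a single $\delta$ controls all powers of a
given self-adjoint polynomial $p$. We may therefore choose $\delta$
first, then $\theta$ so small that the loss in Lemma~1 is outweighed by
$\e^{-n\delta^2/4}$, and finally $k$ so large that $\theta^{1/2k}$ is
close to $1$. This gives the upper bound in Theorem~B. The lower bound
follows from Lemma~2 alone.

The closest earlier work is Austin's \cite{Au}. It contains a proof of
the analogue of Theorem~A for Haar unitary matrices, a result due to
Collins and Male \cite{CM}. The strategy of deriving strong convergence
from large deviations of the action on fixed vectors is his, and his
argument has counterparts of both our lemmas: he encodes that action by
independent generalized Verblunsky coefficients, and he detects an
exceptional positive definite function by giving it a small weight. For
one matrix, large deviations of this kind go back to Gamboa, Nagel and
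Rouault \cite{GR}, \cite{GNR}. Austin's route passes through a full large
deviation principle, an entropy theory for representations, and an
analysis of representations as compact perturbations of multiples of the
regular one. Our contribution is to show that, for the GUE, the uniform
exponent in Lemma~2 and the passage from $p$ to $p^k$ can replace all of
this. No result of the papers just discussed is used below.

\section{An amplification trick}\label{sec:amp}

From now on, rows, columns and coordinates are numbered from $0$, and
$e_0,\dots,e_{n-1}$ is the standard basis of $\C^n$.

\begin{lemma}\label{lem:amp}
Let $T$ be a self-adjoint random $n\times n$ matrix such that $UTU^*$ is
distributed as $T$ for every fixed unitary $U$. Then for $\alpha>0$,
$0<\theta<1$ and $k\in\N$,
\begin{equation}\label{eq:amp}
P\big(\|T^ke_0\|>\sqrt\theta\,\alpha^k\big)
\ge(1-\theta)^{n}\,P\big(\|T\|>\alpha\big).
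\end{equation}
\end{lemma}

\begin{proof}
Enlarging the probability space if necessary, take a complex Gaussian
vector $\gamma\in\C^n$, independent of $T$, with $\E\{|\gamma_a|^2\}=1$.
Put $v=\gamma/\|\gamma\|$. The variable $|\gamma_0|^2$ is exponentially
distributed with mean $1$, and $Z=2\sum_{a\ge1}|\gamma_a|^2$ is
independent of it and $\chi^2_{2n-2}$-distributed. By (F1) and (F2), for
every unit vector $u\in\C^n$,
\begin{equation}\label{eq:overlap}
\begin{split}
P\big(|\langle v,u\rangle|^2>\theta\big)
&=P\big(|v_0|^2>\theta\big)
=P\Big(|\gamma_0|^2>\frac{\theta}{1-\theta}\cdot\frac Z2\Big)\\
&=\E\Big\{\exp\Big(-\frac{\theta}{1-\theta}\cdot\frac Z2\Big)\Big\}
=(1-\theta)^{n-1}.
\end{split}
\end{equation}

We compute the probability of the event
$S=\{\|T^kv\|>\sqrt\theta\,\alpha^k\}$ in two ways. First condition on
$T$, and let $u$ be a unit eigenvector of $T$ whose eigenvalue has
modulus $\|T\|$. Then $\|T^kv\|\ge\|T\|^k|\langle v,u\rangle|$, so
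\eqref{eq:overlap} gives
\[
P(S)\ge(1-\theta)^{n-1}P\big(\|T\|>\alpha\big).
\]
Next condition on $v$, and write $v=U^*e_0$ with $U$ unitary. Then
$\|T^kv\|=\|(UTU^*)^ke_0\|$ is distributed as $\|T^ke_0\|$. Hence $P(S)$
equals the left-hand side of \eqref{eq:amp}.
\end{proof}

\section{The reduced matrices}\label{sec:red}

In this section and the next, $r$ is finite and $X=(X_1,\dots,X_r)$ is a
tuple of independent matrices from $\SGRM(n,\frac1n)$.

Every integer $l\ge1$ has a unique representation
\[
l=rj+i,\qquad j\ge0,\quad 1\le i\le r,
\]
and then $j<l$. For $l<n$, we define the \emph{$l$-th tail} of an
$r$-tuple of self-adjoint $n\times n$ matrices to be the part of column
$j$ of the $i$-th matrix which lies in rows $l,\dots,n-1$. So the $l$-th
tail of $X$ is the complex Gaussian vector
\[
g_l=\big((X_i)_{aj}\big)_{l\le a<n}\in\C^{n-l}.
\]
The tails lie strictly below the diagonal, and no two of them share an
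entry.

Let $R_l$ be the operation which replaces the $l$-th tail $g$ of a tuple
by $(\|g\|,0,\dots,0)$, and changes the mirror entries above the diagonal
so as to keep the matrix self-adjoint. Put
\[
Y^{[0]}=X,\qquad Y^{[l]}=R_l\big(Y^{[l-1]}\big),\qquad(1\le l<n).
\]

\begin{remark}
For $r=2$, the first two columns of $Y_1^{[4]}$ and $Y_2^{[4]}$ are
\[
\begin{pmatrix}
*&\|g_1\|\\ \|g_1\|&*\\ 0&*\\ 0&\|g_3\|\\ 0&0
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
*&*\\ {*}&*\\ \|g_2\|&*\\ 0&*\\ 0&\|g_4\|
\end{pmatrix},
\]
continued downwards by zeros. The stars are unchanged entries of $X$, of
order $n^{-1/2}$, while the lengths $\|g_l\|$ are close to $1$.
\end{remark}

\begin{proposition}\label{prop:red}
For $0\le l<n$ and every polynomial $q$, the random variables
$\|q(Y^{[l]})e_0\|$ and $\|q(X)e_0\|$ have the same distribution.
\end{proposition}

\begin{proof}
It suffices to compare $Y^{[l-1]}$ with $Y^{[l]}$ for $1\le l<n$.
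Relative to $\C^n=\C^l\oplus\C^{n-l}$, write
\[
Y_i^{[l-1]}=\begin{pmatrix}A_i&B_i^*\\ B_i&D_i\end{pmatrix},
\qquad(i=1,\dots,r).
\]
Put $A=(A_1,\dots,A_r)$, and denote column $j$ of $B_i$ by $b_{rj+i}$.
This defines vectors $b_1,\dots,b_{rl}\in\C^{n-l}$.

The operations $R_1,\dots,R_{l-1}$ have made $b_1=\dots=b_{l-1}=0$. They
have not touched $b_l,\dots,b_{rl}$ or $D_1,\dots,D_r$; in particular
$b_l=g_l$. Moreover, $A$ is a function of $g_1,\dots,g_{l-1}$ and of the
upper left $l\times l$ corners of the $X_i$. Consequently
\[
A,\quad b_l,\quad b_{l+1},\dots,b_{rl},\quad D_1,\dots,D_r
\]
depend on pairwise disjoint sets of entries of $X$ on or below the
diagonal, and so they are independent. The vectors in this list are
complex Gaussian, and $D_i\in\SGRM(n-l,\frac1n)$.

Choose a unitary $U$ on $\C^{n-l}$, as a Borel function of $b_l$ alone,
such that $Ub_l=(\|b_l\|,0,\dots,0)$; the Gram--Schmidt process provides
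one. Put $V=1_l\oplus U$. In both $VY^{[l-1]}V^*$ and $Y^{[l]}$ the
columns labelled $1,\dots,l-1$ of the lower left blocks are zero, and the
remaining data are
\[
\begin{array}{rllll}
VY^{[l-1]}V^*:&A,&Ub_l,&Ub_{l+1},\dots,Ub_{rl},&UD_1U^*,\dots,UD_rU^*,\\[3pt]
Y^{[l]}:&A,&Ub_l,&b_{l+1},\dots,b_{rl},&D_1,\dots,D_r.
\end{array}
\]
Given $(A,b_l)$, the matrix $U$ is fixed. By independence and (F1), the
two rows therefore have the same conditional distribution. Hence
$Y^{[l]}$ is distributed as $VY^{[l-1]}V^*$. Finally $V^*e_0=e_0$, since
$l\ge1$, so that
\[
\big\|q(VY^{[l-1]}V^*)e_0\big\|=\big\|Vq(Y^{[l-1]})V^*e_0\big\|
=\big\|q(Y^{[l-1]})e_0\big\|.\qedhere
\]
\end{proof}

\section{Estimation of $\|t-s\|$}\label{sec:est}

Give the word $i_1i_2\cdots i_k$ the number
$i_1+ri_2+\dots+r^{k-1}i_k$. By the uniqueness of the representation
$l=rj+i$, this is a bijection from the set of words onto
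$\{0,1,2,\dots\}$. The basis of the space $\CH$ in (F3) thereby becomes
$e_0,e_1,e_2,\dots$, and
\[
L_ie_j=e_{rj+i}.
\]
Hence the only nonzero entries of $s_i$ on or below the diagonal are
ones, in the positions $(rj+i,j)$. We regard $\C^n$ as the span of
$e_0,\dots,e_{n-1}$ in $\CH$, and we extend $n\times n$ matrices by zero.

\begin{proposition}\label{prop:est}
Let $d\in\N$, put $m=(r+1)^d$, and assume that $n>rm$. Then there is a
random $r$-tuple $t$ of bounded self-adjoint operators on $\CH$ with the
following properties.
\begin{itemize}
\item[\rm(i)] If $q$ is a polynomial of degree at most $d$, then
$\|q(X)e_0\|$ and $\|q(t)e_0\|$ have the same distribution.
\item[\rm(ii)] For $0<\delta\le1$,
\[
P\big(\|t-s\|>3\delta\big)\le C(r,d)\,\e^{-n\delta^2/4},
\]
where $C(r,d)=r\,2^{(rm)^2/2}+2^{rm+2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Y=Y^{[rm]}$. For $j<m$ and $a\ge j$ we have, by construction,
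\begin{equation}\label{eq:Y}
(Y_i)_{aj}=
\begin{cases}
(X_i)_{aj},&\text{if } a<rj+i,\\
\|g_{rj+i}\|,&\text{if } a=rj+i,\\
0,&\text{if } a>rj+i.
\end{cases}
\end{equation}
Let $t_i$ be the matrix obtained from $s_i$ by replacing its first $m$
rows and columns by those of $Y_i$. Only finitely many entries are
changed, so $t_i$ is a bounded self-adjoint operator.

\medskip\noindent\emph{Proof of} (i).
The operators $t_i$ and $Y_i$ agree on $\C^m$. By \eqref{eq:Y}, they map
$\C^j$ into $\C^{rj+1}\subseteq\C^{(r+1)j}$ for $1\le j\le m$. It follows
by induction on $k$ that
\[
t_{i_k}\cdots t_{i_1}e_0=Y_{i_k}\cdots Y_{i_1}e_0\in\C^{(r+1)^k},
\qquad(0\le k\le d).
\]
Thus $q(t)e_0=q(Y)e_0$, and (i) follows from
Proposition~\ref{prop:red}.

\medskip\noindent\emph{Proof of} (ii).
Let $w_i$ be the self-adjoint matrix whose entries on and below the
diagonal are $(X_i)_{aj}$ for $j<m$, $j\le a<rj+i$, and $0$ otherwise.
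Let $\Delta_i$ be the diagonal matrix whose $j$-th entry is
$\|g_{rj+i}\|-1$ for $j<m$, and $0$ otherwise. By \eqref{eq:Y},
\[
t_i-s_i=w_i+L_i\Delta_i+\Delta_iL_i^*.
\]
Since $L_i$ is an isometry and $|y-1|\le|y^2-1|$ for $y\ge0$, we get
\begin{equation}\label{eq:split}
\|t-s\|\le\max_{1\le i\le r}\|w_i\|
+2\max_{1\le l\le rm}\big|\,\|g_l\|^2-1\big|.
\end{equation}

The nonzero entries of $w_i$ lie in the upper left $rm\times rm$ corner.
Hence $n\Tr(w_i^2)$ is $\chi^2_\nu$-distributed for some $\nu\le(rm)^2$.
Markov's inequality and (F2), with $\lambda=\frac12$, give
\begin{equation}\label{eq:w}
P\big(\|w_i\|>\delta\big)\le P\big(n\Tr(w_i^2)>n\delta^2\big)
\le2^{(rm)^2/2}\,\e^{-n\delta^2/4}.
\end{equation}

Similarly, $2n\|g_l\|^2$ is $\chi^2_{2(n-l)}$-distributed. For
$|\lambda|\le\frac12$ we have
$-\lambda-\log(1-\lambda)=\sum_{k\ge2}\lambda^k/k\le\lambda^2$, so by
(F2),
\[
\E\big\{\e^{\lambda n(\|g_l\|^2-1)}\big\}
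=(1-\lambda)^l\Big(\frac{\e^{-\lambda}}{1-\lambda}\Big)^n
\le2^l\e^{n\lambda^2}.
\]
Markov's inequality, with $\lambda=\delta/2$ and $\lambda=-\delta/2$, now
yields
\begin{equation}\label{eq:g}
P\Big(\big|\,\|g_l\|^2-1\big|>\delta\Big)\le2^{l+1}\e^{-n\delta^2/4}.
\end{equation}
Summing \eqref{eq:w} over $i$ and \eqref{eq:g} over $l$, we obtain (ii)
from \eqref{eq:split}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $X^{(n)}$ and $x$ be as in Theorem~A. Polynomials carry the
involution for which the variables are self-adjoint. We first record the
standard comparison of $x$ with the concrete system $s$. This is the only
place where faithfulness of $\tau$ is needed.

\begin{lemma}\label{lem:model}
Let $r$ be finite and let $p=p^*$ be a polynomial. Then
\[
\|p(s)\|\le\|p(x)\|=\lim_{k\to\infty}\|p(s)^ke_0\|^{1/k}.
\]
\end{lemma}

\begin{proof}
Conditions b) and c) determine all mixed moments of a semicircular
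system, as one sees by centring the factors of a product and inducting on
their number. So by (F3), for every polynomial $q$,
\begin{equation}\label{eq:moments}
\|q(s)e_0\|^2=\tau\big(q(x)^*q(x)\big).
\end{equation}
It follows that
\[
\|p(s)q(s)e_0\|^2=\tau\big(q(x)^*p(x)^2q(x)\big)
\le\|p(x)\|^2\,\|q(s)e_0\|^2.
\]
Now $e_{rj+i}=s_ie_j-L_i^*e_j$, where $L_i^*e_j$ is $0$ or a basis vector
preceding $e_j$. By induction, every basis vector has the form $q(s)e_0$.
Such vectors therefore form a dense subspace, and $\|p(s)\|\le\|p(x)\|$.

Let $\mu$ be the distribution of $p(x)$ with respect to $\tau$. By
\eqref{eq:moments},
\[
\|p(s)^ke_0\|^{1/k}=\Big(\int y^{2k}\,\mathrm d\mu(y)\Big)^{1/2k}
\longrightarrow\max\{|y|:y\in\operatorname{supp}\mu\}.
\]
As $\tau$ is faithful, $\operatorname{supp}\mu$ is the whole spectrum of
$p(x)$, so the limit is $\|p(x)\|$.
\end{proof}

\begin{proof}[Proof of Theorem B]
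A polynomial involves only finitely many variables, so we may assume that
$r$ is finite. Since $|y-z|^2\le|y^2-z^2|$ for $y,z\ge0$, the assertion
for $(p,\varepsilon)$ follows from the assertion for
$(p^*p,\varepsilon^2)$. We may therefore assume that $p=p^*$. Finitely
many values of $n$ can be absorbed in the constant $C$. Put $M=\|p(x)\|$.

\medskip\noindent\emph{Step I: the upper bound.}
We make three choices, none of which depends on $n$. By
Lemma~\ref{lem:model} and the norm continuity of $p$, there is
$\delta\in(0,1]$ such that, for all $r$-tuples $t$ of bounded operators
on $\CH$,
\begin{equation}\label{eq:delta}
\|t-s\|\le3\delta\quad\Longrightarrow\quad
\|p(t)\|\le M+\tfrac\varepsilon2.
\end{equation}
Next put $\theta=1-\e^{-\delta^2/8}$. Finally choose $k\in\N$ so large
that
\begin{equation}\label{eq:k}
\sqrt\theta\,(M+\varepsilon)^k\ge\big(M+\tfrac\varepsilon2\big)^k.
\end{equation}

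Fix $d\in\N$ with $d\ge\deg(p^k)$. For $n>r(r+1)^d$, let $t$ be the tuple
given by Proposition~\ref{prop:est}. By (F1), Lemma~\ref{lem:amp} applies
to $T=p(X^{(n)})$. Hence
\begin{align*}
P\big(\|p(X^{(n)})\|>M+\varepsilon\big)
&\le\e^{n\delta^2/8}\,
P\big(\|p(X^{(n)})^ke_0\|>(M+\tfrac\varepsilon2)^k\big)\\
&=\e^{n\delta^2/8}\,P\big(\|p(t)^ke_0\|>(M+\tfrac\varepsilon2)^k\big)\\
&\le\e^{n\delta^2/8}\,P\big(\|t-s\|>3\delta\big)\\
&\le C(r,d)\,\e^{-n\delta^2/8}.
\end{align*}
The four lines use, in turn, \eqref{eq:amp} together with \eqref{eq:k},
Proposition~\ref{prop:est}(i), the implication \eqref{eq:delta}, and
Proposition~\ref{prop:est}(ii).

\medskip\noindent\emph{Step II: the lower bound.}
We may assume that $\varepsilon<M$, and we choose $k$, $\delta$ and $d$
afresh. By Lemma~\ref{lem:model}, there is $k\in\N$ with
$\|p(s)^ke_0\|>(M-\varepsilon)^k$. By continuity, there is
$\delta\in(0,1]$ such that $\|p(t)^ke_0\|>(M-\varepsilon)^k$ whenever
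$\|t-s\|\le3\delta$. For $d\ge\deg(p^k)$ and $n>r(r+1)^d$,
Proposition~\ref{prop:est} gives
\begin{align*}
P\big(\|p(X^{(n)})\|<M-\varepsilon\big)
&\le P\big(\|p(X^{(n)})^ke_0\|<(M-\varepsilon)^k\big)\\
&\le P\big(\|t-s\|>3\delta\big)\le C(r,d)\,\e^{-n\delta^2/4}.
\end{align*}
The two steps together prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
The polynomials with coefficients in $\Q+\mathrm i\Q$ form a countable
set, also when $r=\infty$. Apply Theorem~B and the Borel--Cantelli lemma
to each of them, with $\varepsilon=1,\frac12,\frac13,\dots$. This gives a
null set $N$ outside which \eqref{eq:main} holds for all such
polynomials.

Fix $\omega\notin N$, and let $p=\sum_f c_ff$ be any finite linear
combination of monomials $f$. Since \eqref{eq:main} holds for each of
these monomials, there is $K<\infty$ which bounds $\|f(x)\|$ and
$\|f(X^{(n)}(\omega))\|$ for all of them and all $n$. Comparing $p$ with
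$\sum_f c_f'f$, where $c'_f\in\Q+\mathrm i\Q$, we find that
\[
\limsup_{n\to\infty}\big|\,\|p(X^{(n)}(\omega))\|-\|p(x)\|\,\big|
\le2K\sum_f|c_f-c_f'|.
\]
The right-hand side can be made arbitrarily small, so \eqref{eq:main}
holds for $p$.
\end{proof}

\begin{remark}
The novelty claimed here lies in the proof only. The constant $C$ that it
produces in Theorem~B is very large, and the argument depends on exact
unitary invariance. Much sharper quantitative bounds, which also allow
matrix coefficients of growing size, are proved in \cite{CGH}. Gaussian
models without invariance are treated in \cite{BBH} and \cite{BKNPW}.
\end{remark}

\begin{thebibliography}{BKNPW}

\bibitem[Au]{Au} T.~Austin, Annealed almost periodic entropy,
arXiv:2507.08909.

\bibitem[BBH]{BBH} A.~S.~Bandeira, M.~T.~Boedihardjo, and R.~van Handel,
Matrix concentration inequalities and free probability,
\emph{Invent.\ Math.} \textbf{234} (2023), 419--487.

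\bibitem[BKNPW]{BKNPW} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac,
L.~Pesenti, and R.~Wang, Matrix concentration and equivalent operators on
Fock spaces, arXiv:2610.01982.

\bibitem[CGH]{CGH} C.-F.~Chen, J.~Garza-Vargas, and R.~van Handel, A new
approach to strong convergence II. The classical ensembles,
arXiv:2412.00593.

\bibitem[CGP]{CGP} B.~Collins, A.~Guionnet, and F.~Parraud, On the
operator norm of non-commutative polynomials in deterministic matrices
and iid GUE matrices, \emph{Camb.\ J.\ Math.} \textbf{10} (2022),
195--260.

\bibitem[CGTH]{CGTH} C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp, and
R.~van Handel, A new approach to strong convergence,
\emph{Ann.\ of Math.} \textbf{203} (2026).

\bibitem[CM]{CM} B.~Collins and C.~Male, The strong asymptotic freeness
of Haar and deterministic matrices,
\emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} \textbf{47} (2014), 147--163.

\bibitem[CY]{CY} B.~Collins and Y.~Yamagishi, A Sudakov--Fernique proof
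of Lehner-type edge bounds for matrix-valued GUE sums, arXiv:2606.21137.

\bibitem[DE]{DE} I.~Dumitriu and A.~Edelman, Matrix models for beta
ensembles, \emph{J.\ Math.\ Phys.} \textbf{43} (2002), 5830--5847.

\bibitem[Di]{Di} J.~D.~Dixon, Estimating extremal eigenvalues and
condition numbers of matrices, \emph{SIAM J.\ Numer.\ Anal.} \textbf{20}
(1983), 812--814.

\bibitem[GNR]{GNR} F.~Gamboa, J.~Nagel, and A.~Rouault, Sum rules via
large deviations, \emph{J.\ Funct.\ Anal.} \textbf{270} (2016), 509--559.

\bibitem[GR]{GR} F.~Gamboa and A.~Rouault, Large deviations for random
spectral measures and sum rules, arXiv:0804.4322.

\bibitem[H]{H} R.~van Handel, The strong convergence phenomenon,
arXiv:2507.00346.

\bibitem[HT]{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, A new application of
random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group,
\emph{Ann.\ of Math.} \textbf{162} (2005), 711--775.

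\bibitem[Tr]{Tr} H.~F.~Trotter, Eigenvalue distributions of large
Hermitian matrices; Wigner's semi-circle law and a theorem of Kac,
Murdock, and Szeg\H{o}, \emph{Adv.\ Math.} \textbf{54} (1984), 67--82.

\bibitem[V1]{V1} D.~Voiculescu, Symmetries of some reduced free product
$C^*$-algebras, \emph{Lecture Notes in Math.} \textbf{1132},
Springer-Verlag (1985), 556--588.

\bibitem[V2]{V2} D.~Voiculescu, Limit laws for random matrices and free
products, \emph{Invent.\ Math.} \textbf{104} (1991), 201--220.

\bibitem[VDN]{VDN} D.~Voiculescu, K.~Dykema, and A.~Nica, \emph{Free
Random Variables}, CRM Monograph Series \textbf{1}, Amer.\ Math.\ Soc.,
Providence, RI (1992).

\end{thebibliography}
\end{document}
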